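\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amsmath,amssymb,mathtools}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\bg}{\overline\gamma}
\newcommand{\eps}{\varepsilon}
\title[Idempotent ideals and complemented subspaces]{Idempotent ideals in $\B(L^1(0,1))$ and complemented subspaces}
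\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We classify the complemented subspaces of $L^1(0,1)$ up to isomorphism of their $\ell^1$-sums. The invariant of a subspace $X$ is the ideal of operators on $L^1$ that factor through $\ell^1(X)$. This ideal is norm closed, and membership in it is an absolute continuity condition on kernels. This extends the Lewis--Stegall description of the representable operators on $L^1$ from $\ell^1$ to every complemented subspace. The ideals that occur are exactly the principal band ideals which equal their own square. It follows that every complemented subspace has the same $\ell^1$-sum as an explicit space built from an evolution of positive contractions, and that the classes have the Riesz decomposition property. An operator factors through a complemented subspace with the Schur property exactly when it is infinitely divisible in the Dunford--Pettis ideal. Finally, we show that the quotient of $\B(L^1)$ by the representable operators is not incompressible, which settles a question left open by Nasseri.
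\end{abstract}
\maketitle

\section{Introduction and main results}

Johnson, Pisier and Schechtman \cite[Introduction]{JPS} asked whether $\B(L^1(0,1))$ has more than three proper large closed ideals. They pointed out the link with the problem of describing the complemented subspaces of $L^1$. Nasseri \cite{Nasseri} found a fourth large ideal, the closed square of the Dunford--Pettis ideal, and Acuaviva \cite{Acuaviva} constructed new complemented subspaces. Two questions remain after these examples: what are all the complemented subspaces, and which ideals come from them? We answer both, up to passing to $\ell^1$-sums.

We use complex scalars and write $L=L^1([0,1],m)$, where $m$ is Lebesgue measure. Ideals are two-sided. The representable and the Dunford--Pettis operators on $L$ are denoted by $\G$ and $\D$. Each $T\in\B(L)$ has a modulus $|T|$, and there is a complex measure $\Gamma_T$ on $[0,1]^2$ with
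\[
 \Gamma_T(E\times F)=\int_F T1_E\,dm .
\]
We write $S\ll T$ if $|\Gamma_S|$ is absolutely continuous with respect to $|\Gamma_T|$.

A \emph{band ideal} is a closed ideal $\J\subseteq\B(L)$ such that $S\ll T\in\J$ implies $S\in\J$. The smallest band ideal containing $T$ is denoted by $\gen T$ and is called \emph{principal}. A band ideal is \emph{idempotent} if it is the closed linear span of the products of two of its members. For a complemented subspace $X$ of $L$, put
\[
 \J_X=\{S\in\B(L):S\text{ factors through }\ell^1(X)\}.
\]
No closure is taken in this definition.

\begin{theorem}\label{thm:factor}
Let $P$ be a projection on $L$ with range $X$. An operator $S\in\B(L)$ factors through $\ell^1(X)$ if and only if
\begin{equation}\label{eq:criterion}
 S\ll A|P|B\qquad\text{for some positive }A,B\in\B(L).
\end{equation}
In that case, for every $\eps>0$ there are $V:L\to\ell^1(L)$ and $U:\ell^1(L)\to L$ with
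\[
 S=U(P\oplus P\oplus\cdots)V,\qquad \|U\|\,\|V\|\leq(4+\eps)\|S\|.
\]
In particular, $\J_X$ is norm closed and equals $\gen P$.
\end{theorem}

When $P$ has rank one, \eqref{eq:criterion} says that $\Gamma_S\ll m\otimes m$. One recovers the theorem of Lewis and Stegall \cite{LS} that the operators on $L$ factoring through $\ell^1$ are the representable ones.

Call $X$ and $Y$ \emph{stably isomorphic} if $\ell^1(X)\cong\ell^1(Y)$. An \emph{evolution} is a family of contractions $K(t,s)$ on $L$, indexed by dyadic rationals $0\leq s<t\leq1$, such that
\[
 K(u,t)K(t,s)=K(u,s)\qquad(s<t<u).
\]
Section~\ref{sec:evolutions} attaches to every evolution $K$ an explicit quotient $X_K$ of $\ell^1(L)$. It is isomorphic to the range of a projection on $L$ of norm at most $22$.

\begin{theorem}[Classification]\label{thm:main}
The map $X\mapsto\J_X$ induces a bijection from the stable isomorphism classes of complemented subspaces of $L$ onto the principal idempotent band ideals of $\B(L)$. Moreover:
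\begin{enumerate}
\item $\J_Y\subseteq\J_X$ if and only if $Y$ is isomorphic to a complemented subspace of $\ell^1(X)$.
\item If $\J_X=\J_Y$, the Banach--Mazur distance between $\ell^1(X)$ and $\ell^1(Y)$ is bounded in terms of the norms of the projections onto $X$ and $Y$ alone.
\item Every complemented subspace of $L$ is stably isomorphic to $X_K$ for some evolution $K$ of positive contractions.
\end{enumerate}
\end{theorem}

The spaces $\ell^1$ and $L^1$ correspond to $\G$ and $\B(L)$. The theorem produces a projection from a purely multiplicative hypothesis, and the next corollary isolates this point. Call $T$ \emph{infinitely divisible in} $\J$ if there are operators $T_I\in\J$, indexed by the dyadic intervals $I\subseteq[0,1]$, with
\[
 T_{[0,1]}=T,\qquad T_I=T_{I^+}T_{I^-}.
\]
Here $I^-$ and $I^+$ are the left and right halves of $I$. No bound on the norms is assumed.

\begin{corollary}\label{cor:divisible}
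Let $\J$ be a band ideal. An operator factors through a projection belonging to $\J$ if and only if it is infinitely divisible in $\J$. In particular, an operator on $L$ factors through a complemented subspace of $L$ with the Schur property if and only if it is infinitely divisible in $\D$.
\end{corollary}

The convolution operators in \cite[Theorem~1.2]{Nasseri} are Dunford--Pettis but cannot be divided even once in $\D$. The corollary shows that repeated divisibility is the only obstruction. The classification also gives a decomposition theorem whose statement does not mention ideals.

\begin{corollary}[Riesz decomposition]\label{cor:riesz}
Let $X$ and $Y$ be complemented subspaces of $L$. Every complemented subspace of $\ell^1(X)\oplus\ell^1(Y)$ is stably isomorphic to $X_0\oplus Y_0$, where $X_0$ and $Y_0$ are complemented subspaces of $\ell^1(X)$ and $\ell^1(Y)$, respectively.
\end{corollary}

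Our last result concerns band ideals at the opposite extreme, whose squares are representable. A Banach algebra is \emph{incompressible} if all its bounded injective homomorphisms into Banach algebras are bounded below. Let $D=\D/\G$, and let $D^{[n]}$ be the closed span of the $n$-fold products in $D$. The final section of \cite{Nasseri} leaves open whether $\B(L)/\G$ or some $D^{[n]}$ is incompressible.

\begin{theorem}\label{thm:norm}
There is an algebra norm on $\B(L)/\G$, dominated by the quotient norm, that is not equivalent to the quotient norm on any $D^{[n]}$. Hence none of these algebras is incompressible.
\end{theorem}

Theorem~\ref{thm:main} is modelled on the theory of infinitely generated projective modules. Bass \cite{Bass63} proved that big projective modules are free. Whitehead \cite{Whitehead} built projective modules with a prescribed idempotent trace ideal, and P\v{r}\'ihoda \cite{Prihoda} used idempotent ideals for classification. Presenting a direct limit as the cokernel of ``identity minus shift'' is a device from \cite{Bass60}. Whitehead's construction needs a finiteness hypothesis to obtain local units. Here an approximate substitute is obtained by averaging over time.

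That averaging is close in spirit to the work of Acuaviva \cite{Acuaviva}, whose complemented subspaces come from biased product measures and resolvent averages of convolution operators. We rely on the description of that work in \cite{Nasseri}, and we claim no novelty for the existence of complemented subspaces other than $\ell^1$ and $L^1$. The new assertions are that every principal idempotent band ideal arises, that every complemented subspace is accounted for, and that the ideal is a complete stable invariant. The lattice properties of the classical ideals go back to Bourgain \cite{Bourgain} and Liu \cite{Liu}.

The classification is up to isomorphism for subspaces isomorphic to their own $\ell^1$-sums. We do not prove that every infinite-dimensional complemented subspace of $L$ has this property.

Sections~\ref{sec:bands} and~\ref{sec:products} treat band ideals and their products. Theorem~\ref{thm:factor} is proved in Section~\ref{sec:factor}. Section~\ref{sec:evolutions} constructs the projections, and Section~\ref{sec:classification} proves Theorem~\ref{thm:main} and its corollaries. Section~\ref{sec:riesz} contains examples and the proof of Theorem~\ref{thm:norm}.

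\section{Kernels and band ideals}\label{sec:bands}

We use the standard kernel representation; see \cite{Kalton} and \cite[Section~1]{Liu}. For $T\in\B(L)$ there is an essentially unique family $(T_t)_{t\in[0,1]}$ of complex Borel measures on $[0,1]$ such that
\[
 T^*g(t)=\int g\,dT_t\quad\text{a.e.}
\]
for each bounded Borel function $g$. Then $d\Gamma_T(t,x)=dm(t)\,dT_t(x)$. The modulus $|T|$ has kernel $(|T_t|)$, and
\[
 \|T\|=\bigl\|\,|T|\,\bigr\|=\operatorname*{ess\,sup}_t\|T_t\|,\qquad |ST|\leq|S|\,|T|.
\]
Every measure whose variation is dominated by $|\Gamma_T|$ equals $\Gamma_S$ for some operator $S$. Also $\|\Gamma_T\|\leq\|T\|$, so $\{S:S\ll T\}$ is a closed subspace for each $T$.

Let $M_g$ be multiplication by $g$, and put $M_E=M_{1_E}$. A \emph{partition} is a countable measurable partition of $[0,1]$. If $(E_n)$ is a partition and $(T_n)$ is bounded, then $\sum_nT_nM_{E_n}$ converges strongly and has norm $\sup_n\|T_nM_{E_n}\|$. We identify a countable $\ell^1$-sum of copies of $L$ with $L$, by a lattice isometry that sends the summands onto the spaces $L^1(E_n)$ of a partition into intervals.

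\begin{lemma}\label{lem:generated}
If $S\ll T$, then $ASB\ll|A|\,|T|\,|B|$ for all $A,B\in\B(L)$. Furthermore,
\[
 \gen T=\{S:S\ll A|T|B\text{ for some positive }A,B\}.
\]
\end{lemma}
\begin{proof}
The operators $S_n=|S|\wedge n|T|$ increase strongly to $|S|$. Hence the measures of $|A|S_n|B|$ increase to the measure of $|A|\,|S|\,|B|$. Each of them is absolutely continuous with respect to the measure of $|A|\,|T|\,|B|$. This proves the first assertion.

Any band ideal containing $T$ contains $|T|$, and so contains the displayed set. That set is stable under multiplication on both sides, by the first assertion. If $S_n\ll A_n|T|B_n$ with $A_n,B_n$ positive contractions, then
\[
 S_n\ll\Bigl(\sum_k2^{-k}A_k\Bigr)|T|\Bigl(\sum_k2^{-k}B_k\Bigr)\qquad\text{for every }n.
\]
The set is therefore a closed subspace, and hence a band ideal.
\end{proof}

A band ideal generated by a sequence $(T_n)$ is principal: it equals $\gen{\sum_nc_n|T_n|}$ for sufficiently small $c_n>0$.

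The next lemma is a relative form of the exhaustion argument of Lewis and Stegall.

\begin{lemma}\label{lem:approx}
Let $S\ll T$ and $\eps>0$. There are a partition $(E_n)$ and continuous functions $g_n$ with
\[
 \|(S-M_{g_n}T)M_{E_n}\|\leq\eps\qquad\text{for all }n.
\]
If $|S|\leq|T|$, one can take $|g_n|\leq1$. If $0\leq S\leq T$, one can take $0\leq g_n\leq1$.
\end{lemma}
\begin{proof}
Write $\Gamma_S=h\Gamma_T$ with $h$ Borel. For almost every $t$, we have $S_t=h(t,\cdot)T_t$ and $h(t,\cdot)\in L^1(|T_t|)$. In the two special cases $h$ satisfies the bounds required of $g_n$. Let $(g_n)$ be uniformly dense among the continuous functions satisfying the relevant bounds. For almost every $t$, some $n$ has
\[
 \|S_t-g_nT_t\|\leq\eps .
\]
The left side is measurable in $t$, since the variation norm is a supremum over countably many continuous test functions. Let $E_n$ be the set on which $n$ is the first such index. The kernel of $M_{g_n}T$ is $(g_nT_t)$, and the result follows.
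\end{proof}

\begin{lemma}\label{lem:local}
A closed ideal $\J$ is a band ideal if and only if it is local, in the following sense: $T\in\J$ whenever $TM_{E_n}\in\J$ for all members of some partition.
\end{lemma}
\begin{proof}
A band ideal is local because $T\ll\sum_n2^{-n}TM_{E_n}$. Conversely, let $\J$ be local and $S\ll T\in\J$. Lemma~\ref{lem:approx} approximates $S$ in norm by bounded operators $\sum_nM_{g_n}TM_{E_n}$, and these lie in $\J$.
\end{proof}

In particular, a bounded operator on $\ell^1(L)$ lies in a band ideal if its restriction to each summand does. Weakly null sequences in $L$ are uniformly integrable, so $\D$ is local. The ideal $\G=\{T:\Gamma_T\ll m\otimes m\}$ is the smallest nonzero band ideal.

\section{Products of band ideals}\label{sec:products}

For band ideals $\I$ and $\J$, write $\I\J=\{UV:U\in\I,\ V\in\J\}$. We show that this set is already linear and closed, with optimal control of the factors. The renormalization in the proof is a form of Doob's $h$-transform.

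\begin{proposition}\label{prop:product}
The set $\I\J$ is a band ideal. If $S\in\I\J$ and $\|S\|<1$, then $S=UV$ with $U\in\I$, $V\in\J$ and $\|U\|,\|V\|<1$.
\end{proposition}
\begin{proof}
Let $\mathcal C$ consist of the operators $S$ such that $S\ll UV$ for some positive $U\in\I$ and $V\in\J$. The argument of Lemma~\ref{lem:generated} shows that $\mathcal C$ is a band ideal, and it contains $\I\J$. It suffices to factor each $S\in\mathcal C$ with $\|S\|<1$ as stated.

First let $S\in\mathcal C$ be arbitrary, with $U,V$ as above, and fix $\eps>0$. Apply Lemma~\ref{lem:approx} to $S\ll UV$. Choose $\delta>0$ with $\delta\|V\|\leq\eps$, and define
\[
 \psi_n=U^*|g_n|+\delta,\qquad
 U_n=M_{g_n}UM_{1/\psi_n},\qquad
 V_n=M_{\psi_n}VM_{E_n}.
\]
The functions $\psi_n$ and $1/\psi_n$ are bounded, so $U_n\in\I$ and $V_n\in\J$. Since $|U_n|^*1=(U^*|g_n|)/\psi_n$, we have $\|U_n\|\leq1$. For $f\geq0$ supported in $E_n$,
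\[
 \|V_nf\|=\int|g_n|\,UVf\,dm+\delta\|Vf\|\leq(\|S\|+2\eps)\|f\|.
\]
Here we used that $M_{|g_n|}UVM_{E_n}$ is the modulus of $M_{g_n}UVM_{E_n}$, whose norm is at most $\|S\|+\eps$.

Define $V':L\to\ell^1(L)$ by $V'f=(V_nf)_n$, and $U':\ell^1(L)\to L$ by $U'(f_n)_n=\sum_nU_nf_n$. Locality gives $U'\in\I$ and $V'\in\J$. Moreover,
\[
 \|U'\|\leq1,\qquad\|V'\|\leq\|S\|+2\eps,\qquad\|S-U'V'\|\leq\eps.
\]

The remainder $S-U'V'$ again lies in $\mathcal C$. If $\|S\|<1$, repetition with rapidly decreasing errors gives
\[
 S=\sum_kU^{(k)}V^{(k)},\qquad\|U^{(k)}\|\leq1,\qquad\sum_k\|V^{(k)}\|<1,
\]
with $U^{(k)}\in\I$ and $V^{(k)}\in\J$. Assemble the $V^{(k)}$ into an operator $L\to\ell^1(L)$, and the $U^{(k)}$ into an operator $\ell^1(L)\to L$. They belong to $\J$ and $\I$, and their product is $S$. A small rescaling makes both norms less than one.
\end{proof}

Thus a band ideal $\J$ is idempotent exactly when $\J=\J\J$. The proposition also shows that every element of the square ideal studied in \cite{Nasseri} is a single product of two Dunford--Pettis operators.

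\section{Factorization through an \texorpdfstring{$\ell^1$}{l1}-sum}\label{sec:factor}

Fix a projection $P$ on $L$ with range $X$, and regard $Q=P\oplus P\oplus\cdots$ as an operator on $L$. Its range is isometric to $\ell^1(X)$. A rearrangement of the summands identifies $Q\oplus Q\oplus\cdots$ with $Q$. Put
\[
 \gamma(S)=\inf\{\|A\|\,\|B\|:S=AQB\},\qquad
 \bg(S)=\lim_{\eps\downarrow0}\ \inf\{\gamma(S'):\|S-S'\|\leq\eps\},
\]
where $\inf\varnothing=\infty$. Then $S\in\J_X$ if and only if $\gamma(S)<\infty$. The function $\bg$ is lower semicontinuous in the operator norm, and $\bg\leq\gamma$.

\begin{lemma}\label{lem:gamma}
The function $\gamma$ is countably subadditive, and $\bg$ is finitely subadditive. For $\beta=\gamma$ and $\beta=\bg$, and for every partition $(E_n)$,
\begin{equation}\label{eq:gamma}
 \beta(ASB)\leq\|A\|\,\beta(S)\,\|B\|,\qquad
 \beta(S)\leq\sup_n\beta(SM_{E_n}).
\end{equation}
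If $|S|\leq|T|$, then $\bg(S)\leq\bg(T)$.
\end{lemma}
\begin{proof}
The first inequality in \eqref{eq:gamma} is immediate. Suppose that $S_n=A_nQB_n$ with $\|A_n\|\leq1$. The map $A(f_n)_n=\sum_nA_nf_n$ is a contraction $\ell^1(L)\to L$. Composing $A(Q\oplus Q\oplus\cdots)$ with $f\mapsto(B_nf)_n$ proves countable subadditivity. Composing it with $f\mapsto(B_nM_{E_n}f)_n$ gives
\[
 \gamma\Bigl(\sum_nS_nM_{E_n}\Bigr)\leq\sup_n\gamma(S_n).
\]
This proves the second inequality for $\gamma$. Taking each $S_n$ within $\eps$ of $SM_{E_n}$ proves it for $\bg$. Finite subadditivity passes directly to $\bg$.

If $|S|\leq|T|$, then $S$ is a norm limit of operators $\sum_nM_{g_n}TM_{E_n}$ with $|g_n|\leq1$. By \eqref{eq:gamma}, the value of $\bg$ at each of them is at most $\bg(T)$. Lower semicontinuity completes the proof.
\end{proof}

The main estimate uses $Q=Q^2$. An inefficient factorization passes through $Q$ twice, and we may choose which passage to keep.

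\begin{lemma}\label{lem:root}
If $\gamma(S)<\infty$, then $\bg(S)\leq2\sqrt{\gamma(S)\,\|S\|}$.
\end{lemma}
\begin{proof}
Let $S=AQB$ with $\|A\|=\|B\|=a$. Put $U=|A|\,|Q|$ and $V=|Q|\,|B|$. Since $Q=Q^2$, we have $|S|\leq UV$. Lemma~\ref{lem:gamma} gives $\bg(|Q|)\leq\bg(Q)\leq1$, and hence
\[
 \bg(U)\leq a,\qquad\bg(V)\leq a.
\]

Fix $\eps>0$ and put $\tau=(\|S\|+\eps)^{1/2}$. By Lemma~\ref{lem:approx}, there are a partition $(E_n)$ and functions $0\leq g_n\leq1$ such that
\[
 R_n=M_{g_n}UVM_{E_n}\quad\text{satisfies}\quad\bigl\|\,|S|M_{E_n}-R_n\bigr\|\leq\eps.
\]
In particular, $\|R_n\|\leq\tau^2$. Let $F_n=\{U^*g_n\leq\tau\}$. Then
\[
 \|M_{g_n}UM_{F_n}\|\leq\tau.
\]
For $f\geq0$ supported in $E_n$, Markov's inequality gives
\[
 \tau\,\|M_{F_n^c}Vf\|\leq\int(U^*g_n)\,Vf\,dm=\|R_nf\|\leq\tau^2\|f\|.
\]
Thus $\|M_{F_n^c}VM_{E_n}\|\leq\tau$ as well. Now write
\[
 R_n=(M_{g_n}UM_{F_n})\,V\,M_{E_n}+M_{g_n}\,U\,(M_{F_n^c}VM_{E_n}).
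\]
We factor the first term through $V$ and the second through $U$, obtaining $\bg(R_n)\leq2a\tau$. By \eqref{eq:gamma}, the same bound holds for $\sum_nR_n$, which is within $\eps$ of $|S|$. Letting $\eps\downarrow0$ yields
\[
 \bg(S)\leq\bg(|S|)\leq2a\|S\|^{1/2}.
\]
Take the infimum over all factorizations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:factor}]
Suppose that $\bg(S)<\infty$. Choose $S_k\to S$ in norm with $\gamma(S_k)\to\bg(S)$. Lower semicontinuity and Lemma~\ref{lem:root} give
\[
 \bg(S)\leq\liminf_k\bg(S_k)\leq2\sqrt{\bg(S)\,\|S\|}.
\]
Therefore $\bg(S)\leq4\|S\|$. This holds for all $S\in\J_X$, and by lower semicontinuity it holds throughout the closure $\overline{\J_X}$.

Let $S\in\overline{\J_X}$ and $\delta>0$. There is $S_1$ with $\gamma(S_1)\leq4\|S\|+\delta$ and $\|S-S_1\|$ as small as we please. The remainder lies in $\overline{\J_X}$, so the step can be repeated. We obtain $S=\sum_kS_k$ with $\sum_k\gamma(S_k)\leq4\|S\|+2\delta$. Countable subadditivity now shows that
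\begin{equation}\label{eq:four}
 \gamma(S)\leq4\|S\|\qquad(S\in\overline{\J_X}).
\end{equation}
Hence $\J_X$ is a closed ideal, and the asserted norm estimate holds.

If $SM_{E_n}\in\J_X$ for every member of a partition, then \eqref{eq:gamma} and \eqref{eq:four} give $\gamma(S)\leq4\|S\|$. Thus $\J_X$ is a band ideal, by Lemma~\ref{lem:local}. It contains $P$. Any band ideal containing $P$ contains $Q$ by locality, and so contains $\J_X$. Consequently $\J_X=\gen P$, and Lemma~\ref{lem:generated} gives the criterion \eqref{eq:criterion}.
\end{proof}

\section{Projections from evolutions}\label{sec:evolutions}

Let $\mathcal T$ be the set of finite words in the letters $1,\dots,7$, including the empty word $\varnothing$. For a word $\sigma=\sigma_1\cdots\sigma_k$ of length $|\sigma|=k$, put $t_\sigma=\sum_{i=1}^k\sigma_i8^{-i}$. These are dyadic rationals in $[0,1)$, and
\[
 t_\sigma<t_{\sigma j}<t_{\sigma ji}\quad\text{for all letters }i,j,
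 \qquad t_{\sigma ji}<t_{\sigma(j+1)}\quad\text{if }j\leq6.
\]
Let $F=\ell^1(\mathcal T;L)$, and write $e_\sigma\otimes f$ for the vector $f$ placed in coordinate $\sigma$. Given an evolution $K$, define a contraction $H$ on $F$ by
\[
 H(e_\sigma\otimes f)=\frac17\sum_{j=1}^7e_{\sigma j}\otimes K(t_{\sigma j},t_\sigma)f.
\]
The space attached to $K$ is
\[
 X_K=F/(\Id-2H)F.
\]

\begin{proposition}\label{prop:projection}
The operator $\Id-2H$ has a bounded left inverse, and $X_K$ is isomorphic to the range of a projection $P_K$ on $F$ with $\|P_K\|\leq22$. The operator $K(1,0)$ factors through $P_K$. Every band ideal containing all the $K(t,s)$ contains $P_K$.
\end{proposition}
\begin{proof}
We cannot undo $H$, because the evolution runs only forward in time. We can, however, return to a shorter word by running it a little further. Define a contraction $W$ on $F$ by
\[
 W(e_{\sigma ji}\otimes f)=e_{\sigma(j+1)}\otimes K(t_{\sigma(j+1)},t_{\sigma ji})f\qquad(j\leq6),
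\]
and let $W$ vanish on all other coordinates. The evolution identity gives
\[
 WH^2(e_\sigma\otimes f)=\frac17\sum_{j=2}^7e_{\sigma j}\otimes K(t_{\sigma j},t_\sigma)f.
\]
This differs from $H(e_\sigma\otimes f)$ only in the term $j=1$. Hence
\begin{equation}\label{eq:unit}
 \|H-WH^2\|\leq\tfrac17.
\end{equation}

Put $\Delta=\Id-2H$, $Z=(\Id-W/2)^{-1}$ and $\Lambda_0=\Id-ZWH$. Then $\|Z\|\leq2$ and $\|\Lambda_0\|\leq3$. Since $ZW=2Z-2\Id$,
\[
 \Lambda_0\Delta=\Id-2H-ZWH+2ZWH^2=\Id-2Z(H-WH^2).
\]
By \eqref{eq:unit}, this is within $4/7$ of the identity. Therefore $\Lambda=(\Lambda_0\Delta)^{-1}\Lambda_0$ is a left inverse of $\Delta$, with $\|\Lambda\|\leq7$. The operator
\[
 P_K=\Id-\Delta\Lambda
\]
is a projection with kernel $\Delta F$ and norm at most $1+3\cdot7$. Its range is isomorphic to $X_K$.

From $\Lambda\Delta=\Id$ we get $\Lambda=\Id+2\Lambda H$, and so
\[
 P_K=2H-2\Lambda H+4H\Lambda H.
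\]
A band ideal containing all the $K(t,s)$ contains $H$ by locality. It therefore contains $P_K$.

Finally, define a contraction $A:F\to L$ by
\[
 A(e_\sigma\otimes f)=2^{-|\sigma|}K(1,t_\sigma)f.
\]
The evolution identity gives $AH=A/2$. Thus $A\Delta=0$ and $AP_K=A$. For $f\in L$,
\[
 K(1,0)f=A(e_\varnothing\otimes f)=AP_K(e_\varnothing\otimes f).\qedhere
\]
\end{proof}

From now on we identify $F$ with $L$, and $X_K$ with the range of $P_K$.

\begin{lemma}\label{lem:evolution}
Let $\J$ be an idempotent band ideal, and let $S\in\J$ with $\|S\|<1$. There is an evolution $K$ of positive contractions in $\J$ with $|S|\leq K(1,0)$.
\end{lemma}
\begin{proof}
Repeated use of Proposition~\ref{prop:product} gives operators $S_I\in\J$, indexed by the dyadic intervals, such that
\[
 S_{[0,1]}=S,\qquad S_I=S_{I^+}S_{I^-},\qquad\|S_I\|<1.
\]
Let $s<t$ be dyadic. For all large $n$, the interval $[s,t]$ is a union of consecutive dyadic intervals $I_1,\dots,I_r$ of length $2^{-n}$. Put
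\[
 K_n(t,s)=|S_{I_r}|\cdots|S_{I_1}|.
\]
These are positive contractions in $\J$. They increase with $n$, since $|S_I|\leq|S_{I^+}|\,|S_{I^-}|$. By monotone convergence they have a strong limit $K(t,s)$. It belongs to $\J$ because $K(t,s)\ll\sum_n2^{-n}K_n(t,s)$. The evolution identity holds for $K_n$ when $n$ is large, and it passes to the limit. Lastly, $K(1,0)\geq K_0(1,0)=|S|$.
\end{proof}

\section{The classification and its consequences}\label{sec:classification}

\begin{proposition}\label{prop:realize}
Let $\J$ be an idempotent band ideal and $S\in\J$. There is an evolution $K$ of positive contractions such that $S\in\J_{X_K}\subseteq\J$.
\end{proposition}
\begin{proof}
We may assume $\|S\|<1$. Take $K$ from Lemma~\ref{lem:evolution}. Proposition~\ref{prop:projection} gives $P_K\in\J$ and $K(1,0)\in\J_{X_K}$. By Theorem~\ref{thm:factor}, $\J_{X_K}$ is the band ideal $\gen{P_K}$. It is therefore contained in $\J$, and it contains $S$ because $S\ll K(1,0)$.
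\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The ideal $\J_X$ depends only on the stable isomorphism class of $X$. It is a principal band ideal by Theorem~\ref{thm:factor}. It is idempotent because $AQB=(AQ)(QB)$, in the notation of Section~\ref{sec:factor}.

Conversely, let $\J=\gen S$ be idempotent. Proposition~\ref{prop:realize} gives $S\in\J_{X_K}\subseteq\J$, and hence $\J=\J_{X_K}$. This proves surjectivity. Assertion (3) will follow once injectivity is known.

Let $P_X$ and $P_Y$ be projections onto $X$ and $Y$. If $Y$ is isomorphic to a complemented subspace of $\ell^1(X)$, then $P_Y\in\J_X$, and so $\J_Y=\gen{P_Y}\subseteq\J_X$. Conversely, suppose that $\J_Y\subseteq\J_X$. Theorem~\ref{thm:factor} gives $P_Y=UQV$, with $Q=P_X\oplus P_X\oplus\cdots$ and $\|U\|\,\|V\|\leq5\|P_Y\|$. Then
\[
 \Id_Y=(P_YU)(QV|_Y)
\]
is a factorization through $\ell^1(X)$ with constant at most $5\|P_Y\|^2\|P_X\|$. This proves (1).

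Taking $\ell^1$-sums, the identity of $\ell^1(Y)$ factors through $\ell^1(X)$ with the same constant. If $\J_X=\J_Y$, the roles of $X$ and $Y$ can be exchanged. Both $\ell^1$-sums are isometric to their squares, so Pe\l czy\'nski's decomposition method \cite{Pel} shows that they are isomorphic. The resulting distance depends only on the two factorization constants. This proves injectivity and (2).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:divisible}]
Suppose that $T=APB$ for a projection $P\in\J$. For a proper dyadic subinterval $I$, put $T_I=PB$ if $I$ has left endpoint $0$, put $T_I=AP$ if it has right endpoint $1$, and put $T_I=P$ otherwise. This exhibits $T$ as infinitely divisible in $\J$.

Conversely, given a family $(T_I)$, let $\J'\subseteq\J$ be the band ideal that it generates. By Proposition~\ref{prop:product}, $\J'\J'$ is a band ideal. It contains every $T_I$, so $\J'$ is idempotent. Proposition~\ref{prop:realize} shows that $T$ factors through the projection $P_K\oplus P_K\oplus\cdots$, which lies in $\J$.

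For the last assertion, note that a projection is Dunford--Pettis exactly when its range has the Schur property.
\end{proof}

The Riesz decomposition rests on two consequences of the Lebesgue decomposition of measures.

First, if $\I$ and $\I'$ are band ideals, then $\I+\I'$ consists of the operators $S$ with $S\ll|T|+|T'|$ for some $T\in\I$ and $T'\in\I'$. Thus $\I+\I'$ is a band ideal. Any of its members that is singular to $\I$, meaning that its measure is singular to $\Gamma_T$ for all $T\in\I$, belongs to $\I'$.

Second, every operator $S$ can be written as $S=S_1+S_0$, where $S_1\in\I$ and $S_0\ll S$ is singular to $\I$. To see this, choose $T\in\I$ maximizing the mass of the part of $|\Gamma_S|$ that is absolutely continuous with respect to $|\Gamma_T|$. The maximum is attained because $\I$ contains convergent sums of moduli. Then decompose $\Gamma_S$ with respect to $|\Gamma_T|$.

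\begin{lemma}\label{lem:difference}
Let $\J$ be a principal idempotent band ideal, and let $\I,\I'$ be band ideals with $\J\subseteq\I+\I'$. There is a principal idempotent band ideal $\J_0\subseteq\J\cap\I'$ such that $\J\subseteq\I+\J_0$.
\end{lemma}
\begin{proof}
Write $\J=\gen S$, let $S_0$ be the part of $S$ singular to $\I$, and put $\J_0=\gen{S_0}$. Then $S_0\in\J\subseteq\I+\I'$, so $\J_0\subseteq\J\cap\I'$. Since $S\in\I+\J_0$, we also have $\J\subseteq\I+\J_0$. Consequently
\[
 S_0\in\J=\J\J\subseteq\I+\J_0\J_0.
\]
As $S_0$ is singular to $\I$, it lies in the band ideal $\J_0\J_0$. Hence $\J_0$ is idempotent.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:riesz}]
Let $Z$ be the given subspace, regarded as a complemented subspace of $L$. Then $\J_Z\subseteq\J_X+\J_Y$. Lemma~\ref{lem:difference} gives a principal idempotent $\J_1\subseteq\J_Z\cap\J_Y$ with $\J_Z\subseteq\J_X+\J_1$. Apply the lemma again, with $\I=\J_1$ and $\I'=\J_X$. We obtain a principal idempotent $\J_2\subseteq\J_Z\cap\J_X$ with $\J_Z=\J_1+\J_2$.

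By Theorem~\ref{thm:main}, $\J_2=\J_{X_0}$ and $\J_1=\J_{Y_0}$, where $X_0$ and $Y_0$ embed complementably in $\ell^1(X)$ and $\ell^1(Y)$. Thus $\J_Z=\J_{X_0\oplus Y_0}$, and a further application of the theorem finishes the proof.
\end{proof}

\section{Riesz products and algebra norms}\label{sec:riesz}

In this section $L$ is realized on the Cantor group $\{-1,1\}^{\N}$, with Haar measure $m$ and coordinate functions $r_i$. Put $n_0=1$. Choose integers $q_k\geq2$ inductively so that
\[
 \rho_k=1/q_k\quad\text{satisfies}\quad\rho_k^{1/k}\leq2^{-k}/n_{k-1},
 \qquad\text{where }n_k=2^{q_1^2+\cdots+q_k^2}.
\]
Then
\begin{equation}\label{eq:scales}
 \sum_kk\,n_{k-1}\rho_k^t<\infty\qquad(t>0).
\end{equation}
Divide $\N$ into consecutive blocks $F_k$ of size $q_k^2$. For an infinite set $\alpha\subseteq\N$ and $t>0$, let $R_\alpha^t$ be convolution by the probability measure
\[
 \prod_{k\in\alpha}\ \prod_{i\in F_k}(1+\rho_k^t\,r_i)\,m.
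\]

These positive contractions satisfy $R_\alpha^sR_\alpha^t=R_\alpha^{s+t}$. On $L^2$ they are self-adjoint and compact. They are therefore Dunford--Pettis on $L$, since relatively weakly compact subsets of $L$ are uniformly approximable by bounded subsets of $L^2$. As $\sum_{k\in\alpha}q_k^2\rho_k^2=\infty$, Kakutani's theorem \cite{Kakutani} shows that the measure defining $R_\alpha^1$ is singular. Thus $R_\alpha^1\notin\G$. Its norm in the Schatten class $S_4$ satisfies
\begin{equation}\label{eq:schatten}
 \|R_\alpha^1\|_{S_4}^4=\prod_{k\in\alpha}(1+\rho_k^4)^{q_k^2}\leq\exp\sum_k\rho_k^2<\infty.
\end{equation}

Every positive $A\in\B(L)$ satisfies
\[
 A\ll A':=\sum_{j\geq1}4^{-j}M_{\{A1\leq j\}}A.
\]
The operator $A'$ is bounded on $L^\infty$, and hence on $L^2$. So the positive operators $A,B$ in the description of $\gen T$ in Lemma~\ref{lem:generated} may be taken bounded on $L^2$.

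\begin{lemma}\label{lem:disjoint}
If $\alpha\cap\beta=\varnothing$, then $\gen{R_\alpha^s}\cap\gen{R_\beta^t}=\G$ for all $s,t>0$.
\end{lemma}
\begin{proof}
Let $U=AR_\alpha^sB$ and $V=A'R_\beta^tB'$, where the outer factors are positive and bounded on $L^2$. It suffices to show that $\Gamma_U\wedge\Gamma_V\ll m\otimes m$.

Group the Walsh functions according to the last block on which they depend. This gives expansions, convergent in $\B(L^2)$,
\[
 R_\alpha^s=\sum_{j\in\alpha\cup\{0\}}D_j,\qquad
 R_\beta^t=\sum_{k\in\beta\cup\{0\}}D_k'.
\]
Here $D_0=D_0'$ is the expectation. The trace norms of $D_j$ and $D_j'$ are at most $n_j$. For $j\geq1$ their operator norms are at most $\rho_j^u$, where $u=\min(s,t)$. In each term with $j\neq k$, use the trace norm for the smaller index and the operator norm for the larger one. For finite-rank $C,C'$ on $L^2$ we obtain
\begin{equation}\label{eq:trace}
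 |\tr(R_\alpha^sCR_\beta^tC')|\leq
 \Bigl(1+2\sum_kk\,n_{k-1}\rho_k^u\Bigr)\|C\|\,\|C'\|.
\end{equation}
The constant is finite by \eqref{eq:scales}.

Let $\E_n$ be conditional expectation on the first $n$ coordinates. Let $u_n$ and $v_n$ be the densities of $\Gamma_U$ and $\Gamma_V$ on the corresponding finite algebra of the product space. They are the kernels of $\E_nU\E_n$ and $\E_nV\E_n$, so
\[
 \int u_nv_n\,d(m\otimes m)=\tr(\E_nU\E_nV^*).
\]
These numbers are bounded in $n$, by \eqref{eq:trace} with $C=B\E_n(B')^*$ and $C'=(A')^*\E_nA$. The density of $\Gamma_U\wedge\Gamma_V$ on the same algebra is at most $\min(u_n,v_n)\leq\sqrt{u_nv_n}$. These densities form an $L^2$-bounded martingale, which proves absolute continuity.
\end{proof}

We also need a splitting observation. Suppose that $S$ lies in the band ideal generated by a sequence $(T_i)$. By Lemma~\ref{lem:generated}, $S\ll\sum_ic_iA|T_i|B$. Hence $\Gamma_S$ is a sum of mutually singular measures $\Gamma_{S_i}$ with $S_i\ll S$ and $S_i\in\gen{T_i}$. Applying this twice gives
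\begin{equation}\label{eq:split}
 \gen{T_i}\cap\gen{T_j'}=\G\ \text{ for all }i,j
 \quad\Longrightarrow\quad
 \gen{T_1,T_2,\dots}\cap\gen{T_1',T_2',\dots}=\G.
\end{equation}

\begin{remark}\label{rem:example}
Let $X_\alpha=X_K$ for the evolution $K(t,s)=R_\alpha^{t-s}$. By Proposition~\ref{prop:projection}, $X_\alpha$ has the Schur property, and the nonrepresentable operator $R_\alpha^1$ factors through it. So it is isomorphic to neither $L^1$ nor $\ell^1$. If $\alpha\cap\beta=\varnothing$, then Lemma~\ref{lem:disjoint} and \eqref{eq:split} give $\J_{X_\alpha}\cap\J_{X_\beta}=\G$. Any space that embeds complementably in both $X_\alpha$ and $X_\beta$ therefore embeds complementably in $\ell^1$. In particular, there is no smallest stable class strictly above that of $\ell^1$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:norm}]
Choose pairwise disjoint infinite sets $\alpha_1,\alpha_2,\ldots\subseteq\N$, and put
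\[
 S_j=R_{\alpha_j}^1,\qquad\mathcal N_k=\gen{S_k,S_{k+1},\dots}.
\]

The operator $T=\sum_j2^{-j}S_j$ generates $\mathcal N_1$, and it lies in $S_4$ by \eqref{eq:schatten}. If $U,V\in\mathcal N_1$, then Lemma~\ref{lem:generated} gives $UV\ll ATBA'TB'$, with $A,B,A',B'$ positive and bounded on $L^2$. The latter product is Hilbert--Schmidt, so its measure has a density. Therefore $\mathcal N_1\mathcal N_1\subseteq\G$.

Next, $\bigcap_k\mathcal N_k=\G$. Indeed, an operator in the intersection splits into pieces belonging to the ideals $\gen{S_j}$. The $j$th piece lies in $\gen{S_j}\cap\mathcal N_{j+1}$, which equals $\G$ by Lemma~\ref{lem:disjoint} and \eqref{eq:split}.

Put $N_0=\B(L)/\G$ and $N_k=\mathcal N_k/\G$ for $k\geq1$. For $a\in N_0$, define
\[
 p(a)=\inf\Bigl\{\sum_{k=0}^r2^{-k}\|a_k\|:\ r\geq0,\ a=\sum_{k=0}^ra_k,\ a_k\in N_k\Bigr\}.
\]
This is a seminorm dominated by the quotient norm. It is submultiplicative: if $a_k\in N_k$ and $b_l\in N_l$, then $a_kb_l=0$ when $k,l\geq1$, and $a_kb_l\in N_{k+l}$ otherwise. Also
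\[
 \dist(a,N_{k+1})\leq2^kp(a)\qquad(k\geq0).
\]
Since the closed ideals $N_k$ have zero intersection, $p$ is a norm.

The class $s_k=S_k+\G$ is nonzero and satisfies $p(s_k)\leq2^{-k}\|s_k\|$. It belongs to every $D^{[n]}$, because $S_k=(R_{\alpha_k}^{1/n})^n$. Thus $p$ is not equivalent to the quotient norm on any $D^{[n]}$. The inclusion of $\B(L)/\G$ in its $p$-completion, and its restriction to each $D^{[n]}$, are bounded injective homomorphisms that are not bounded below.
\end{proof}

\section{Further questions}

The main question left open is whether every infinite-dimensional complemented subspace $X$ of $L^1$ is isomorphic to $\ell^1(X)$. By the decomposition method, this holds exactly when every member of $\J_X$ factors through $X$ itself. A positive answer would turn Theorem~\ref{thm:main} into a classification up to isomorphism. Our proof does not give it. In Lemma~\ref{lem:root}, each member of the partition uses its own copy of $X$, and we have no control on the number of copies.

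The classification also raises questions about the order structure. Remark~\ref{rem:example} shows that there is no smallest stable class above $\ell^1$, but we do not know whether there are minimal ones. Nor do we know whether every complemented subspace without the Radon--Nikod\'ym property contains a complemented subspace that has the Schur property and is not isomorphic to $\ell^1$ or to a finite-dimensional space.

\end{document}
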